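\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{cor}{Corollary}

\begin{document}

\title{A short proof of Hillman's theorem on 4-manifolds with $\pi_2\cong Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hillman showed that a closed 4-manifold $M$ with $\pi_2(M)\cong Z$ has the
homotopy type of $CP^2$, of an $RP^2$-bundle over an aspherical surface, or of
an $S^2$-orbifold bundle over an aspherical 2-orbifold $B$, and he counted the
homotopy types. We give a short proof. In the orbifold case the bundle is pulled
back from a simply connected space of unparametrized 2-spheres in the universal
cover of $M$. For a given fundamental group and action on $\pi_2$, the homotopy
types correspond to the $SO(3)$-bundles over the surface underlying $B$.
\end{abstract}

\maketitle

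If a closed 4-manifold $M$ has $\pi_2(M)\cong Z$ and $\pi=\pi_1(M)\ne1$ then its
universal cover $\widetilde M$ is homotopy equivalent to $S^2$, and $\pi$ acts on
a euclidean or hyperbolic plane $X$. The main theorem of \cite{Hi10} (Theorem 12
there) says that $M$ is homotopy equivalent to a bundle space over $X/\pi$. When
the general fibre is $S^2$, the group and its action on $\pi_2(M)$ are realized by
one homotopy type if the base has a reflector curve, and by two otherwise.

The proof in \cite{Hi10}, which is the only one that we know of, matches two
separate classifications. The orbifold bundles are found by gluing local models.
(Vogt had treated bases without reflector curves; see \cite{Hi10}.) The number of
homotopy types is bounded by computing the cohomology of $\pi$ and the
$k$-invariant, and applying Theorem 10.6 of \cite{Hi}, in the manner of \cite{HK}.
Fundamental classes are then compared in a model for the second Postnikov stage.
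The case of $RP^2$-bundles is quoted from Theorem 5.16 of \cite{Hi}.

We shall instead construct the bundle and the homotopy equivalence together, from
$M$ itself. Let $Y$ be the space of degree 1 maps $S^2\to\widetilde M$, taken modulo
rotations of $S^2$. This space is simply connected, and each involution in $\pi$
has nonempty connected fixed set in it. If $\pi$ acts effectively on $X$ there is
therefore an equivariant map $X\to Y$. The resulting family of spheres is the
bundle, and evaluation is the homotopy equivalence. Cone points and reflector
curves are handled at once, and none of the steps listed above is needed.

In \S1 we recall the structure of $\pi$, and in \S2 we attach a bundle space to
each $SO(3)$-bundle over the surface $X/\pi$. The construction just described is in
\S3. In \S4 we tell the two bundle spaces apart by asking whether they map to $RP^2$
by an isomorphism on $\pi_2$. In \S5 we prove the $RP^2$-bundle case, rather than
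quote it. (The orbifold case does not depend on this section.) The main result is
Theorem \ref{main}, in \S6, and the determination of the geometric homotopy types
follows as a corollary.

The facts about $\pi$ in \S1 are known, and our account follows Chapter 10 of
\cite{Hi}. The comparison of $SO(3)$ with the space of self-maps of $S^2$ is
classical (see \cite{Ha}), and is used for bundles over surfaces in Chapter 5 of
\cite{Hi}. Building equivariant spherical fibrations cell by cell is also an old
idea; see for instance \cite{CP}. The quadratic function in \S5 is that of Browder
and Livesay \cite{BL}, and its use as an obstruction to splitting a double cover is
due to Hambleton and Milgram \cite{HM}.

Besides standard algebraic and differential topology we use the following four
results.

\begin{enumerate}
\item[(A)] A finitely presentable group $G$ with
$\dim_{\mathbb Q}H^2(G;\mathbb Q[G])=1$ has a subgroup of finite index which is the
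fundamental group of a closed aspherical surface \cite{Bo}.

\item[(B)] A group with such a subgroup acts properly and cocompactly by
isometries on $\mathbb E^2$ or $\mathbb H^2$, possibly with a finite kernel.
(This is Bieberbach theory in the euclidean case, and the Nielsen realization
theorem \cite{Ke} in the hyperbolic case.)

\item[(C)] The orbit map of a free action of a compact Lie group on a completely
regular space is a principal bundle \cite{Gl}.

\item[(D)] A map from a closed topological 4-manifold to $RP^n$ is homotopic to one
which is transverse to $RP^{n-1}$ \cite[\S9.5]{FQ}.
\end{enumerate}

The first two serve only to produce the plane $X$, which is also the starting point
of \cite{Hi10}. The last is used only in \S5, and is elementary if $M$ is smooth.

\section{the group and the plane}

Throughout, $M$ is a closed connected topological 4-manifold with
$\pi_2(M)\cong Z$. We write $\pi=\pi_1(M)$, $u:\pi\to\{\pm1\}$ for the action on
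$\pi_2(M)$, and $\kappa=\mathrm{Ker}(u)$, and we say that $M$ \emph{realizes}
$(\pi,u)$. We identify $\{\pm1\}$ with the centre of $O(3)$, so that $-1$ is the
antipodal map $a$ of $S^2$. If $L$ is a manifold homotopy equivalent to $S^2$ we fix
a generator of $\pi_2(L)$, so that maps $S^2\to L$ have degrees.

\begin{lemma}\label{invol}
Let $C\ne1$ be a finite group acting freely on a manifold $L\simeq S^2$. Then
$C=\{1,t\}$, where $t$ acts as $-1$ on $\pi_2(L)$. The maps $f:S^2\to L$ of degree $1$
such that $fa=tf$ form a nonempty path-connected space.
\end{lemma}

\begin{proof}
There is a homotopy fibration $S^2\to L/C\to K(C,1)$, and $L/C$ has no cohomology in
high degrees. If $C$ has prime order and acts trivially on $\pi_2(L)$, the Gysin
sequence gives $H^i(C;Z)\cong H^{i+3}(C;Z)$ for large $i$, which is false. Applying
this to subgroups, we see that $C$ embeds in $\{\pm1\}$. The Gysin sequence with
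coefficients $\mathbb F_2$ now shows that the Euler class in $H^3(C;\mathbb F_2)$ is
nonzero. It is therefore the cube of the generator of $H^1(C;\mathbb F_2)$, and this
cube has image $0$ in $H^3(L/C;\mathbb F_2)$. Hence there is no equivariant map
$S^3\to L$, where $C$ acts antipodally on $S^3$.

Since $L$ is simply connected, there are equivariant maps from the equator of $S^2$
to $L$, and any two are equivariantly homotopic. An equivariant map $f:S^2\to L$ is
given by such a map together with an arbitrary extension over the upper hemisphere.
Changing the extension by $n\in\pi_2(L)=Z$ changes the degree of $f$ by $2n$, since
$a$ and $t$ both have degree $-1$. Thus equivariant maps of equal degree are
equivariantly homotopic, and there is one of degree $0$ or $1$. Degree $0$ cannot
occur, for a null-homotopy and its translate would form an equivariant map
$S^3\to L$.
\end{proof}

\begin{lemma}\label{group}
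If $\pi$ is finite then $\pi=1$ and $M\simeq CP^2$. Otherwise
$\widetilde M\simeq S^2$, and $\pi$ acts properly and cocompactly by isometries on
$X=\mathbb E^2$ or $\mathbb H^2$.
\end{lemma}

\begin{proof}
If $\pi$ is finite then $H^*(\widetilde M;Z)\cong Z[z]/(z^3)$, by Poincar\'e duality.
Every covering transformation has Lefschetz number $2\pm1\ne0$, and so $\pi=1$. The
map $M\to CP^\infty$ representing $z$ deforms into $CP^2$, and is then an isomorphism
on cohomology and so a homotopy equivalence.

If $\pi$ is infinite then the last term of the exact sequence
\[
0\to H^2(\pi;\mathbb Q[\pi])\to H^2(M;\mathbb Q[\pi])\to
\mathrm{Hom}_\pi(\pi_2(M),\mathbb Q[\pi])
\]
is $0$, while the middle term is $H_2(\widetilde M;\mathbb Q)\cong\mathbb Q$, by
duality. The action on $X$ is now given by (A) and (B). In particular $\pi$ has one
end, so $H_3(\widetilde M;Z)\cong H^1(\pi;Z[\pi])=0$. As $H_4(\widetilde M;Z)=0$ also,
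$\widetilde M\simeq S^2$.
\end{proof}

From here until \S6 we assume that $\pi\ne1$. We fix one action of $\pi$ on $X$, to be
used for all manifolds realizing $(\pi,u)$. By Lemma \ref{invol}, the stabilizer
$\pi_x$ of a point of $X$ is either trivial or generated by an involution $t$ with
$u(t)=-1$. Hence $\kappa$ acts freely, and $F=X/\kappa$ is a closed aspherical
surface.

If the action on $X$ has nontrivial kernel $\langle t\rangle$ then
$\pi=\kappa\times\langle t\rangle$. Conversely, a central involution in $\pi$ acts
trivially, since its fixed set is nonempty and $\pi$-invariant, and so cannot be a
point or a line. Thus the action is effective unless $\pi\cong\kappa\times Z/2Z$.
When it is effective, the quotient is an aspherical 2-orbifold $B$ with
$\pi^{orb}(B)=\pi$, whose only singularities are cone points of order 2 and
reflector curves.

In either case we write $|B|$ for the topological space $X/\pi$. It is a compact
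surface, and its boundary is the union of the reflector curves. In the product case
$|B|=F$.

\section{the bundle spaces}

Let $\xi$ be a principal $SO(3)$-bundle over $|B|$, with total space $P$, and let
$P_X\subset X\times P$ be its pullback to $X$. Let $\pi$ act on the associated sphere
bundle $\widetilde E_\xi=P_X\times_{SO(3)}S^2$ by
\[
g[x,p,s]=[gx,p,u(g)s].
\]
This action is free, since an element $g\ne1$ which fixes $x$ acts antipodally on the
sphere over $x$. Hence $E_\xi=\widetilde E_\xi/\pi$ is a closed 4-manifold realizing
$(\pi,u)$. Near the image of $x$ the projection $E_\xi\to|B|$ has the form
$(D^2\times S^2)/\pi_x\to D^2/\pi_x$. Thus $E_\xi$ is the total space of an
$S^2$-orbifold bundle over $B$ if $\pi$ acts effectively, and of an $RP^2$-bundle over
$F$ otherwise.

An $SO(3)$-bundle over a surface is determined by its class $w_2$, which may be any
element of $H^2(|B|;\mathbb F_2)$. The trivial bundle gives the standard example
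\[
M_{st}=(X\times S^2)/\pi
\]
of \cite{Hi10}. If $B$ has a reflector curve then $H^2(|B|;\mathbb F_2)=0$, and there
is no other bundle. Otherwise there is just one other, obtained by regluing over a
disc along an essential loop in $SO(3)$. We call the corresponding manifold
$M_{st}^\tau$; it is the Gluck reconstruction of $M_{st}$.

\section{the space of spheres}

If $L\simeq S^2$ is a manifold, let $\mathcal S(L)$ be the space of maps $S^2\to L$ of
degree 1, with the compact-open topology. It is path-connected and metrizable, and
$SO(3)$ acts on it on the right, by composition.

\begin{lemma}\label{spheres}
This action is free, and each orbit map $SO(3)\to\mathcal S(L)$ induces an
isomorphism on $\pi_1$. Hence $\mathcal S(L)\to\mathcal S(L)/SO(3)$ is a principal
bundle with simply connected base.
\end{lemma}

\begin{proof}
If $fR=f$ for a rotation $R\ne1$ then $f$ factors through the quotient of $S^2$ by
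the closed subgroup generated by $R$. This quotient is either an arc or a sphere onto
which $S^2$ maps with degree $>1$. So $f$ cannot have degree 1.

Composition with any $f\in\mathcal S(L)$ is a homotopy equivalence
$\mathcal S(S^2)\to\mathcal S(L)$, and so it is enough to consider the inclusion
$SO(3)\subset\mathcal S(S^2)$. Evaluation at a basepoint fibres both spaces over
$S^2$, with fibres $SO(2)$ and a component of $\Omega^2S^2$. On the fundamental groups
of the fibres the inclusion induces the $J$-homomorphism
$\pi_1(SO(2))\to\pi_3(S^2)$. This takes a generator to the Hopf map, and so is an
isomorphism. Now apply the five lemma. The last assertion follows from (C) and the
exact homotopy sequence.
\end{proof}

Let $\mathcal S=\mathcal S(\widetilde M)$ and $Y=\mathcal S/SO(3)$. The formula
\[
g*f=g\circ f\circ u(g)
\]
defines an action of $\pi$ on $\mathcal S$ which commutes with that of $SO(3)$. So
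$\pi$ acts on $Y$ also. For each involution $t\in\pi$ the fixed set $\mathcal S^t$ is
nonempty and path-connected, by Lemma \ref{invol}.

\begin{lemma}\label{fixed}
If an involution $t\in\pi$ fixes the point $[f]$ of $Y$ then $t*f=f$. Hence $Y^t$ is
nonempty and path-connected.
\end{lemma}

\begin{proof}
We have $t*f=fR$ for some $R\in SO(3)$, and $R^2=1$ because $SO(3)$ acts freely. Thus
$tf=f\circ(-R)$. If $R\ne1$ then $-R$ is a reflection, and so fixes some $s\in S^2$.
But then the covering transformation $t$ fixes $f(s)$, which is impossible.
\end{proof}

\begin{theorem}\label{exist}
If $\pi$ acts effectively on $X$ then $M\simeq E_\xi$ for some $\xi$.
\end{theorem}

\begin{proof}
Triangulate $|B|$ so that the cone points are vertices, and lift the triangulation to
$X$. We define a $\pi$-map $\phi:X\to Y$ on one orbit of simplices at a time. Send
each vertex to a point fixed by its stabilizer. If an edge has nontrivial stabilizer
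$\langle t\rangle$ then so do its endpoints, and we send it to a path in $Y^t$, using
Lemma \ref{fixed}. Send the other edges to arbitrary paths. The triangles have trivial
stabilizers, and $\phi$ extends over them since $Y$ is simply connected.

Let $Q=\{(x,f)\in X\times\mathcal S\mid[f]=\phi(x)\}$. This is a principal
$SO(3)$-bundle over $X$, on which $\pi$ acts diagonally. By Lemma \ref{fixed}, $\pi_x$
acts trivially on the fibre over $x$. Hence $SO(3)$ acts freely on the compact
Hausdorff space $P=Q/\pi$, and $P\to|B|$ is a principal bundle $\xi$, by (C). The
natural map $Q\to P_X$ is a $\pi$-equivariant isomorphism of principal bundles.
Evaluation gives a map
\[
\widetilde E_\xi=Q\times_{SO(3)}S^2\to\widetilde M,\qquad[x,f,s]\mapsto f(s).
\]
It is $\pi$-equivariant, since $(g*f)(u(g)s)=gf(s)$. It is a homotopy equivalence,
since it has degree 1 on each fibre and $X$ is contractible. The induced map
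$E_\xi\to M$ is therefore an isomorphism on all homotopy groups, and so is a homotopy
equivalence.
\end{proof}

\section{maps to $RP^2$}

The next criterion does not refer to an identification of the fundamental group, and
so we shall not need to consider automorphisms of $\pi$.

\begin{theorem}\label{distinct}
There is a map $E_\xi\to RP^2$ which induces an isomorphism on $\pi_2$ if and only if
$\xi$ is trivial. In particular, if $|B|$ is closed then
$M_{st}^\tau\not\simeq M_{st}$.
\end{theorem}

\begin{proof}
If $\xi$ is trivial then the projection $X\times S^2\to S^2$ induces such a map.
Conversely, any such map induces $u$ on fundamental groups, since $\pi_1(RP^2)$ acts
faithfully on $\pi_2(RP^2)$. So it lifts to a map $h:\widetilde E_\xi\to S^2$ with
$hg=u(g)h$ for all $g\in\pi$. Replacing $h$ by $ah$ if necessary, we may assume that
it has degree 1 on the fibres. Let $G=\mathcal S(S^2)$, and define $\theta:P_X\to G$
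by $\theta(x,p)(s)=h[x,p,s]$. Then
\[
\theta(x,pR)=\theta(x,p)R\quad\text{and}\quad
\theta(gx,p)=u(g)\,\theta(x,p)\,u(g).
\]

By Lemma \ref{spheres} the universal cover $\widetilde G\to G$ has two sheets. Let
$\sigma$ be the involution $f\mapsto afa$ of $G$, and let $\tilde\sigma$ be the lift
which fixes the two points over the identity map. It is again an involution. The fixed
set $G^\sigma$ is path-connected, by Lemma \ref{invol} with $L=S^2$, and so
$\tilde\sigma$ fixes every point lying over $G^\sigma$.

Let $\pi$ act on $\widetilde G$ through $u$ and $\tilde\sigma$. Then $\pi$ acts on the
double cover $\theta^*\widetilde G$ of $P_X$. If $g\ne1$ fixes $(x,p)$ then
$\theta(x,p)\in G^\sigma$, and so $g$ fixes both points over $(x,p)$. Therefore this
cover descends to a double cover of $P_X/\pi=P$. It is nontrivial over each fibre
$SO(3)$, by Lemma \ref{spheres}, and so is a spin structure on $\xi$. Hence
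$w_2(\xi)=0$, and $\xi$ is trivial.
\end{proof}

\section{$RP^2$-bundles}

In this section $\pi=\kappa\times\langle t\rangle$. Now $t$ fixes the triangles of $X$
as well, and we meet one further obstruction. We shall show that it vanishes because
$M$ is a manifold.

\begin{lemma}\label{alternative}
There is a bundle space $E=E_\xi$ such that either $M\simeq E$, or there is a map
$h:E\#CP^2\to M$ which induces an isomorphism on $\pi_1$ and carries both a generator
of $\pi_2(E)$ and the class of $CP^1$ to generators of $\pi_2(M)$.
\end{lemma}

\begin{proof}
Let $D\subset F$ be a disc, let $F_o=F\setminus\mathrm{int}\,D$, and let $X_o$ be the
preimage of $F_o$ in $X$. Since $F_o$ deformation retracts onto a graph and
$\mathcal S^t$ is path-connected, there is a $\kappa$-map $X_o\to\mathcal S^t$. Its
adjoint is a $\pi$-map $X_o\times S^2\to\widetilde M$, which covers a map
$h:F_o\times RP^2\to M$.

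Give $RP^2$ its usual cells $e^0,e^1,e^2$. Form $E$ by attaching $D\times RP^2$ to
$F_o\times RP^2$ along the loop in $SO(3)$ which makes $k$ full turns about the axis
$e^0$, where $k\in Z$ is still to be chosen. We try to extend $h$ over the three cells
$D\times e^i$.

The loop $h(\partial D\times e^0)$ does not depend on $k$, and it lifts to a loop in
$\widetilde M$. We may thus fix an extension over $D\times e^0$. The obstruction for
$D\times e^1$ lies in $\pi_2(M)=H_2(\widetilde M;Z)$. The arc $e^1$ lifts to a meridian
joining the two poles of the axis, and this meridian sweeps out $S^2$ once in each
turn. So increasing $k$ by 1 adds a fixed generator to the obstruction. We choose $k$
to make it $0$, and extend $h$ over $D\times e^1$.

The obstruction for $D\times e^2$ is a multiple $n\eta$ of the Hopf class $\eta$, which
generates $\pi_3(M)\cong\pi_3(S^2)$. The group $\pi$ acts trivially on $\pi_3(M)$, since
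a self-map of $S^2$ of degree $d$ multiplies $\eta$ by $d^2$. As $\partial e^2=2e^1$,
altering $h$ on $D\times e^1$ by $\eta$ changes $n$ by $\pm2$. So we may assume that
$n=0$ or $1$.

If $n=0$ then $h$ extends over $E$. By construction it is an isomorphism on $\pi_1$ and
$\pi_2$. Both universal covers are homotopy equivalent to $S^2$, and so $h$ is a
homotopy equivalence. If $n=1$ then $h$ extends over the complement of an open 4-ball
in $E$, and on the boundary it is homotopic to the Hopf map followed by a generator of
$\pi_2(M)$. The complement of an open ball in $CP^2$ is the mapping cylinder of the Hopf
map $S^3\to CP^1$, and so $h$ extends over $E\#CP^2$ as required.
\end{proof}

For the rest of this section homology and cohomology have coefficients $\mathbb F_2$.
The next lemma goes back to \cite{BL}.

\begin{lemma}\label{quadratic}
Let $t$ be a smooth free involution of a closed connected smooth $4$-manifold
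$\widehat N$. There is a function $q:H_2(\widehat N)\to\mathbb F_2$ such that
\[
q(y+z)=q(y)+q(z)+y\cdot tz,
\]
and such that $q(y)=0$ if $y$ is carried by an open set $V$ with $V\cap tV=\emptyset$.
\end{lemma}

\begin{proof}
Represent $y$ by a map $j$ of a closed surface whose projection to $\widehat N/t$ is a
generic immersion. Let $q(y)$ be the number, modulo 2, of unordered pairs $\{v,v'\}$
with $j(v)=tj(v')$. For a generic bordism in $\widehat N\times[0,1]$ the corresponding
pairs form a compact 1-manifold, whose boundary consists of the pairs at the two ends.
(The points of a pair cannot come together, since $t$ is free.) So the count is a
bordism invariant. Since the unoriented bordism group $\mathfrak N_2(\widehat N)$ is
$H_2(\widehat N)\oplus\mathfrak N_2$, homologous surfaces are bordant after adding, if
necessary, a copy of $RP^2$ in a small ball. This does not affect the count, and so $q$
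is well defined. The two properties follow on counting pairs for a union of two
surfaces, and for a surface in $V$.
\end{proof}

\begin{theorem}\label{projective}
If $\pi\cong\kappa\times Z/2Z$ then $M\simeq E_\xi$ for some $\xi$.
\end{theorem}

\begin{proof}
Suppose that the second alternative of Lemma \ref{alternative} holds, and let
$N=E\#CP^2$. Lift $h$ to a map $\hat h:\widehat N\to\widehat M$ of the double covers
associated to $\kappa$. The homotopy fibration $S^2\to\widehat M\to F$ gives an exact
sequence
\[
0\to H^2(F)\to H^2(\widehat M)\to H^2(S^2)\to0.
\]
For $c\in H^2(\widehat M)$ let $y_c\in H_2(\widehat N)$ be the Poincar\'e dual of
$\hat h^*c$. We shall show first that $q(y_c)=1$ for every $c\ne0$, and then that
$q(y_c)=0$ for some $c\ne0$.

The manifold $\widehat N$ is the connected sum of an $S^2$-bundle over $F$, on which $t$
acts antipodally in each fibre, with two copies of $CP^2$, which $t$ interchanges. Thus
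$H_2(\widehat N)$ has a basis consisting of a section $\alpha$, a fibre $\beta$, and the
two lifts $\lambda$ and $t\lambda$ of $CP^1$. Both $\alpha$ and $\alpha+\beta$ are
represented by sections, and every section is disjoint from its translate. So
$q(\alpha)=q(\alpha+\beta)=0$, and hence $q(\beta)=\alpha\cdot\beta=1$. Similarly
$q(\lambda)=q(t\lambda)=0$, and hence $q(\lambda+t\lambda)=\lambda\cdot\lambda=1$.

If $c\ne0$ comes from $H^2(F)$ then $y_c=\beta$, since $\hat h$ is an isomorphism on
$\pi_1$. Otherwise $c$ is nonzero on a generator of $\pi_2$. Then
$y_c\cdot\beta=y_c\cdot\lambda=y_c\cdot t\lambda=1$, and so $y_c$ is the sum of
$\lambda+t\lambda$ and one of $\alpha$, $\alpha+\beta$. In each case $q(y_c)=1$.

Now classify the double cover of $M$ by a map $M\to RP^n$ transverse to $RP^{n-1}$, using
(D). Let $W\subset\widehat M$ be the preimage of the closed upper hemisphere of $S^n$.
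Then $\widehat M=W\cup tW$, and $W\cap tW=\partial W$ is a bicollared submanifold. If
$H^2(\widehat M)\to H^2(W)$ were injective then every class in $H_2(\widehat M)$ would be
carried by $\mathrm{int}\,W$, and likewise by $\mathrm{int}\,tW$. The intersection form of
$\widehat M$ would then vanish. This is impossible, since it is nonsingular and
$H_2(\widehat M)\ne0$.

Hence some $c\ne0$ restricts to $0$ on $W$, and so on a neighbourhood of $W$. Then
$\hat h^*c$ vanishes on a neighbourhood of $\hat h^{-1}(W)$. By duality, $y_c$ is carried
by $V=\widehat N\setminus\hat h^{-1}(W)$. Since $V\cap tV=\emptyset$ we have $q(y_c)=0$.
This contradiction shows that $M\simeq E$.
\end{proof}

\section{the main result}

\begin{theorem}[Hillman]\label{main}
Let $M$ be a closed $4$-manifold with $\pi_2(M)\cong Z$, let $u$ be the action of
$\pi=\pi_1(M)$ on $\pi_2(M)$, and let $\kappa=\mathrm{Ker}(u)$.
\begin{enumerate}
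\item If $\pi=1$ then $M\simeq CP^2$.

\item If $\pi\cong\kappa\times Z/2Z$ then $M$ has the homotopy type of an $RP^2$-bundle
over a closed aspherical surface with fundamental group $\kappa$.

\item In all other cases $M$ has the homotopy type of an $S^2$-orbifold bundle over an
aspherical $2$-orbifold $B$ with $\pi^{orb}(B)\cong\pi$. If $B$ has a reflector curve
then $M\simeq M_{st}$. If it has none then $(\pi,u)$ is realized by exactly two homotopy
types, those of $M_{st}$ and $M_{st}^\tau$.
\end{enumerate}
In cases $(2)$ and $(3)$ the rule $w_2(\xi)\mapsto E_\xi$ is a bijection from
$H^2(|B|;\mathbb F_2)$ to the set of homotopy types of closed $4$-manifolds realizing
$(\pi,u)$.
\end{theorem}

\begin{proof}
Part (1) is contained in Lemma \ref{group}. If $\pi\ne1$ then $M\simeq E_\xi$ for some
$\xi$, by Theorem \ref{projective} in case (2) and by Theorem \ref{exist} in case (3). By
\S2, each $E_\xi$ is a bundle space of the kind stated and realizes $(\pi,u)$. If $B$ has
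a reflector curve the only such space is $M_{st}$. Otherwise there are two, $M_{st}$ and
$M_{st}^\tau$, and they are not homotopy equivalent, by Theorem \ref{distinct}.
\end{proof}

We also recover the geometric statement of \cite{Hi10}.

\begin{cor}
If $\pi\ne1$ then $M$ is homotopy equivalent to an $\mathbb S^2\times\mathbb E^2$- or
$\mathbb S^2\times\mathbb H^2$-manifold, except precisely when $|B|\cong S^2$ and
$M\simeq M_{st}^\tau$.
\end{cor}

\begin{proof}
If $\xi$ is flat then its holonomy gives a homomorphism
$\rho:\pi\to\pi_1(|B|)\to SO(3)$, and $E_\xi$ is the quotient of $X\times S^2$ by the
isometries $(g,u(g)\rho(g))$. The trivial bundle is flat. So is the nontrivial bundle
over any closed surface other than $S^2$. Indeed, the sum of the real line bundles with
classes $b$, $c$ and $b+c$ has $w_1=0$ and $w_2=b^2+bc+c^2$. We may take $b^2\ne0$ and
$c=0$ if the surface is non-orientable, and $bc\ne0$ otherwise.

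If $|B|\cong S^2$ then $\pi$ is generated by involutions. In a free isometric action of
$\pi$ on the product of $S^2$ with $\mathbb E^2$ or $\mathbb H^2$, each involution fixes a
point of the plane, and so must act antipodally on $S^2$. Hence $\pi$ acts on $S^2$
through $\{\pm1\}$, and the quotient manifold maps to $RP^2$ by an isomorphism on $\pi_2$.
By Theorem \ref{distinct} it is not homotopy equivalent to $M_{st}^\tau$.
\end{proof}

\end{document}
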